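\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\p}{\partial}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\cyl}{\mathrm{cyl}}
\newcommand{\spin}{\mathsf{spin}}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\HP}{\mathbb{HP}}

\title[A short proof of the existence theorem]{Positive Scalar Curvature on Spin Pseudomanifolds:\\ a Short Proof of the Existence Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C21; 53C27; 57R65; 58J22}

\begin{document}

\begin{abstract}
Let $M_\Sigma$ be a spin pseudomanifold of depth one whose link is a simply connected homogeneous space. For two classes of links, Botvinnik, Piazza and Rosenberg showed that $M_\Sigma$ has an adapted metric of positive scalar curvature (psc) as soon as two index classes vanish, provided that the fundamental groups involved satisfy the Gromov--Lawson--Rosenberg conjecture. We give a short proof of their theorem which uses neither bordism of singular spaces nor surgery on the singular stratum. We close up the resolution of $M_\Sigma$ with a psc cap, apply the conjecture to the resulting closed manifold, and remove the cap again by surgeries read off from one explicit Morse function.
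\end{abstract}

\maketitle

\section{Introduction}

The study of positive scalar curvature (psc) on manifolds with fibered singularities goes back to \cite{Bot,BR}. For homogeneous links it was carried out by Botvinnik, Piazza and Rosenberg, in \cite{BPR1} for simply connected strata and in \cite{BPR2} for general fundamental groups. The purpose of this paper is to give a simpler proof of the main result of \cite{BPR2}, the existence theorem.

We first fix the setting. Let $G$ be a compact connected semisimple Lie group. Let $L=G/H$ be simply connected of dimension $\ell\ge2$, with an invariant metric $g_L$ of scalar curvature $\ell(\ell-1)$. Let $P$ be a principal $G$-bundle over a closed connected spin manifold $\beta M$, and let $M$ be a compact connected spin $n$-manifold with $\p M=P\times_GL$. Writing $c(L)$ for the cone on $L$, we call
\[
M_\Sigma=M\cup_{\p M}N,\qquad N=P\times_G c(L),
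\]
an \emph{$(L,G)$-fibered spin pseudomanifold}. Put $\Gamma=\pi_1(M)$ and $\Gamma_\beta=\pi_1(\beta M)$. As $L$ is simply connected, the projection induces an isomorphism $\pi_1(\p M)\cong\Gamma_\beta$.

Given a metric $g_\beta$ on $\beta M$, a connection $\nabla$ on $P$, and a manifold $F$ with a $G$-invariant metric $g_F$, we write $g_\beta\oplus_\nabla g_F$ for the metric on $P\times_GF$ which is the orthogonal sum of $g_\beta$ on the horizontal spaces and $g_F$ on the fibers. A metric on $M_\Sigma\setminus\beta M$ is \emph{adapted} if it is a product near $\p M$ and has the form
\begin{equation}\label{eq:adapted}
g_\beta\oplus_\nabla\big(dr^2+f(r)^2g_L\big),\qquad 0<r\le R,
\end{equation}
on $N\setminus\beta M$. Here $f(r)=r$ outside a transition zone at the outer end of the cone, and $f$ is constant near $R$. After rescaling the whole metric we may take this constant to be $1$.

Two index classes are attached to $M_\Sigma$. One is the Rosenberg index of $\beta M$. The other is the index of the Dirac operator on $M$ with a cylindrical end attached, formed with any adapted metric whose restriction to $\p M$ is psc. They are denoted by
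\[
\alpha^{\Gamma_\beta}(\beta M)\in KO_{n-\ell-1}\big(C^*_{r,\bR}(\Gamma_\beta)\big)
\qquad\text{and}\qquad
\alpha^\Gamma_\cyl(M)\in KO_n\big(C^*_{r,\bR}(\Gamma)\big).
\]

\begin{Theorem}[obstruction theorem, {\cite[Theorem 1.1]{BPR2}}]\label{thm:obstruction}
The class $\alpha^\Gamma_\cyl(M)$ is well defined. If $M_\Sigma$ has an adapted psc metric, then $\alpha^\Gamma_\cyl(M)=0$ and $\alpha^{\Gamma_\beta}(\beta M)=0$.
\end{Theorem}

A group $\Gamma$ satisfies the \emph{Gromov--Lawson--Rosenberg \textup(GLR\textup) conjecture} if every closed connected spin manifold $X$ with $\dim X\ge5$, $\pi_1(X)=\Gamma$ and $\alpha^\Gamma(X)=0$ has a psc metric. The main result is the following converse to Theorem~\ref{thm:obstruction}.

\begin{Theorem}[existence theorem, {\cite[Theorem 1.3]{BPR2}}]\label{thm:existence}
Let $M_\Sigma$ be an $(L,G)$-fibered spin pseudomanifold of dimension $n\ge\ell+6$ for which $\Gamma$ and $\Gamma_\beta$ satisfy the GLR conjecture. Suppose that we are in one of two situations:
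\begin{enumerate}
\item[$(i)$] $L=\p\bar L$ for a compact spin $G$-manifold $\bar L$, and $g_L$ extends to an invariant psc metric $g_{\bar L}$ on $\bar L$ which is a product near the boundary;
\item[$(ii)$] $L=\HP^{2k}$, the bundle is trivial \textup(so that $\p M=\beta M\times L$\textup), the map $\pi_1(\p M)\to\Gamma$ is an isomorphism, and $\Omega^\spin_*(B\Gamma)$ is a free $\Omega^\spin_*$-module.
\end{enumerate}
If $\alpha^\Gamma_\cyl(M)=0$ and $\alpha^{\Gamma_\beta}(\beta M)=0$, then $M_\Sigma$ has an adapted psc metric.
\end{Theorem}

The proof in \cite{BPR2} introduces bordism groups of pseudomanifolds with two fundamental groups and an exact sequence for them. It then needs a surgery theorem for singular bordisms, a bordism theorem for adapted psc metrics, and a gluing formula for indices on wedge spaces. We need none of these. The metric on $N$ is chosen at the outset and is never changed. What is left is to extend a psc metric from $\p M$ to $M$, a problem about smooth manifolds.

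From now on, metrics on manifolds with boundary are understood to be products near the boundary.

\begin{Definition}
Let $h$ be a psc metric on a closed connected manifold $Y$. A \emph{cap} for $(Y,h)$ is a compact connected manifold $C$ with $\p C=Y$ such that $C$ admits a spin structure, $\pi_1(Y)\to\pi_1(C)$ is split injective, and $h$ extends to a psc metric on $C$.
\end{Definition}

\begin{Theorem}[extension theorem]\label{thm:extension}
Let $M$ be a compact connected spin manifold of dimension $n\ge6$ with connected boundary $Y$, and assume that $\Gamma=\pi_1(M)$ satisfies the GLR conjecture. Let $h$ be a psc metric on $Y$ which has a cap. If the cylindrical index $\alpha^\Gamma(M,h)$ vanishes, then $h$ extends to a psc metric on $M$.
\end{Theorem}

We prove this in Section~\ref{sec:surgery}. Conditions $(i)$ and $(ii)$ serve only to supply a cap, namely $P\times_G\bar L$ in the first case and $V\times L$, with $\p V=\beta M$, in the second.

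\begin{Remark}
Several ideas used here are due to others. The two caps, and the plan of applying the GLR conjecture to a closed manifold, come from \cite{BPR1,BPR2}. So does the fact that $\HP^{2k}$ is not a zero-divisor in spin bordism \cite[Lemma 6.6]{BPR1}, which we prove afresh. Cancelling a manifold against its mirror image is a known device; compare \cite[Section 3]{ERW1}. The argument closest to ours is Frenck's recent one for the doubling conjecture \cite{Fr}. Under a splitting hypothesis on fundamental groups, he uses the psc bordism theorem to carry a metric from $(M\cup-M)\sqcup M'$ to $M$, where $\p M'=\p M$. The surgeries of Lemma~\ref{lem:connected} are standard; compare \cite[Section 2.3]{ERW2}. Theorem~\ref{thm:extension} could also be deduced from Stolz's theory of $R$-groups \cite{St}. Our contribution is to reduce the singular problem to this statement, and to prove the statement directly, without a bordism theorem.
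\end{Remark}

No result of \cite{BPR1,BPR2} is used below. The classical theorems on which we rely are stated where they are needed.

\section{Bundle metrics and $KO$-obstructions}

\subsection{Scalar curvature near the singular stratum}
Let $Q\to V$ be a principal $G$-bundle with connection $\nabla$, let $g_V$ be a metric on $V$, and let $g_F$ be an invariant metric on a $G$-manifold $F$. The fibers of $Q\times_GF$ are totally geodesic, and O'Neill's formula \cite[9.37 and 9.59]{Besse} gives
\begin{equation}\label{eq:oneill}
\scal\big(\lambda^2g_V\oplus_\nabla g_F\big)=\scal(g_F)+\lambda^{-2}\scal(g_V)-\lambda^{-4}|A_F|^2
\end{equation}
for $\lambda>0$. Here $|A_F|^2=\frac14\sum_{i,j}|\Omega(e_i,e_j)|^2_{g_F}$, where $(e_i)$ is a $g_V$-orthonormal frame and the curvature $\Omega$ of $\nabla$ is viewed as a form with values in the vector fields on the fiber. In particular, if $V$ and $F$ are compact and $g_F$ is psc, then the metric is psc for all large $\lambda$. On $\p M$ we write
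\[
h_\lambda=\lambda^2g_\beta\oplus_\nabla g_L.
\]

\begin{Lemma}\label{lem:cone}
If $g_\beta$ is psc, then for all large $\lambda$ the metric $h_\lambda$ extends to a psc metric on $N\setminus\beta M$ of the form \eqref{eq:adapted}, with base metric $\lambda^2g_\beta$. Conversely, if a metric \eqref{eq:adapted} is psc, then so is $g_\beta$.
\end{Lemma}

\begin{proof}
The fiber metric $dr^2+f^2g_L$ has scalar curvature
\begin{equation}\label{eq:warped}
\ell(\ell-1)\frac{1-(f')^2}{f^2}-2\ell\,\frac{f''}{f}.
\end{equation}
Since $G$ acts only in the $L$-direction, the last term of \eqref{eq:oneill} is $-\lambda^{-4}f^2|A_L|^2$. Take for $f$ a concave smoothing of $\min(r,1)$ near $r=1$, and take $R$ just beyond the smoothing zone. Then $f\le1$, $0\le f'\le1$ and $f''\le0$, so \eqref{eq:warped} is non-negative. The total scalar curvature is therefore at least $\lambda^{-2}\big(\min\scal(g_\beta)-\lambda^{-2}\max|A_L|^2\big)$, which is positive for large $\lambda$.

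For the converse, note that where $f(r)=r$ the scalar curvature of \eqref{eq:adapted} equals $\scal(g_\beta)-r^2|A_L|^2$.
\end{proof}

\subsection{Cylindrical $KO$-classes}
Let $W$ be a compact spin $n$-manifold with a map to $B\Gamma$, and let $h$ be a psc metric on $\p W$. Extend $h$ to any metric on $W$ and attach a half-infinite cylinder. The $C\ell_n$-linear Dirac operator twisted by the Mishchenko bundle then has an index $\alpha^\Gamma(W,h)\in KO_n(C^*_{r,\bR}(\Gamma))$. For closed $W$ this is the Rosenberg index $\alpha^\Gamma(W)$. We use three standard properties; see \cite{Ros}, \cite[Theorem 1.2]{Bunke} and \cite{XY}.
\begin{enumerate}
\item[(a)] The class does not depend on the extension, and is constant along paths of psc metrics $h$.
\item[(b)] It vanishes if $h$ extends to a psc metric on $W$.
\item[(c)] If a closed spin manifold $X\to B\Gamma$ is cut into $W_1$ and $W_2$ along a hypersurface with a psc metric $h$, then $\alpha^\Gamma(X)=\alpha^\Gamma(W_1,h)+\alpha^\Gamma(W_2,h)$.
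\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
By \eqref{eq:oneill}, $\lambda^2\scal(h_\lambda)$ increases to infinity with $\lambda$. So $h_\lambda$ becomes psc as $\lambda$ grows, and once psc it stays psc. Two choices of $(g_\beta,\nabla)$ are joined by a line segment, along the whole of which $h_\lambda$ is psc for large $\lambda$. Hence any two psc metrics of the form $g_\beta\oplus_\nabla g_L$ are joined by a path of psc metrics, and $\alpha^\Gamma_\cyl(M)$ is well defined by~(a). The vanishing statement follows from (b) and Lemma~\ref{lem:cone}.
\end{proof}

\section{Surgery on caps and the extension theorem}\label{sec:surgery}

We need two classical results.

\begin{Theorem}[surgery theorem \cite{GL,SY}; see also \cite{EF}]\label{thm:GL}
Let $W$ be a compact $n$-manifold with a psc metric. If $W'$ is obtained from $W$ by surgery on a sphere of dimension at most $n-3$ in the interior, then $W'$ has a psc metric which agrees with the given one near the boundary.
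\end{Theorem}

\begin{Theorem}[{\cite[Theorem 3]{Wall}}]\label{thm:Wall}
Let $C$ be a compact connected manifold of dimension $n\ge6$ such that $(C,\p C)$ is $2$-connected. Then $C$ is obtained from a collar on $\p C$ by attaching handles of index at least $3$. Dually, $C$ has a Morse function which takes its maximum along $\p C$, is regular there, and has all its indices at most $n-3$.
\end{Theorem}

\subsection{Making a cap $2$-connected}

\begin{Lemma}\label{lem:connected}
If $(Y,h)$ has a cap of dimension $n\ge6$, then it has a cap $C$ such that $(C,Y)$ is $2$-connected.
\end{Lemma}

\begin{proof}
Start with any cap $C$ and fix a spin structure on it. We do surgery on circles and $2$-spheres in the interior. By Theorem~\ref{thm:GL}, $h$ still extends to a psc metric afterwards.

Let $\rho\colon\pi_1(C)\to\pi_1(Y)\subset\pi_1(C)$ be a retraction, and let $x_1,\dots,x_m$ generate $\pi_1(C)$. The elements $x_i\rho(x_i)^{-1}$ normally generate $\ker\rho$. Represent them by disjoint embedded circles, framed so that the spin structure extends over the trace, and do surgery. We may now assume that $\pi_1(Y)\to\pi_1(C)$ is an isomorphism.

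It follows that $\pi_2(C)\to\pi_2(C,Y)$ is onto. Moreover $\pi_2(C,Y)\cong H_2(\widetilde C,\widetilde Y)$ is finitely generated over $\bZ[\pi_1(Y)]$, because it is the lowest homology group of a finite free chain complex. Represent its generators by disjoint embedded $2$-spheres in $C$. Their normal bundles are trivial since $C$ is spin, and surgery on them gives a spin manifold $C'$. Up to homotopy, the trace is $C$ with $3$-cells attached along these spheres, so it is $2$-connected relative to $Y$. It is also $C'$ with cells of dimension $n-2\ge4$ attached. Hence $(C',Y)$ is $2$-connected.
\end{proof}

\subsection{Removing a cap}

\begin{Lemma}\label{lem:remove}
Let $M$ be a compact manifold of dimension $n\ge6$ with boundary $Y$, and let $C$ be a cap for $(Y,h)$ such that $(C,Y)$ is $2$-connected. If $X=M\cup_YC$ has a psc metric, then $h$ extends to a psc metric on $M$.
\end{Lemma}

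Nothing is assumed about the restriction to $Y$ of the metric on $X$. The boundary metric $h$ is supplied by a second copy of $C$, whose handles we cancel against those of the first.

\begin{proof}
By Theorem~\ref{thm:Wall} there is a Morse function $u\colon C\to(0,2]$ with $u^{-1}(2)=Y$, with all critical values in $(0,1)$, and with all indices at most $n-3$. Identify $u^{-1}[1,2]$ with $Y\times[1,2]$ so that $u$ is the second coordinate. Consider the function
\[
U\colon C\times\bR\to\bR,\qquad U(x,s)=u(x)-s^2,
\]
on the compact set $T=U^{-1}[0,1]$. Its two extreme levels are
\begin{align*}
U^{-1}(0)&=\big\{\big(x,\pm\sqrt{u(x)}\,\big):x\in C\big\}\cong C\sqcup C,\\
U^{-1}(1)&=\big\{\big((y,1+s^2),s\big):y\in Y,\ |s|\le1\big\}\cong Y\times[-1,1].
\end{align*}
Over the collar $K=u^{-1}(3/2,2]$ we have $s\ne0$ on $T$, and $(x,s)\mapsto(x,U)$ identifies this part of $T$ with two copies of $K\times[0,1]$. Thus $T$ is a product near its side boundary. The critical points of $U$ are the points $(x,0)$ with $x$ critical for $u$. They are non-degenerate, of index $j+1$ if $x$ has index $j$, so passing such a point changes the level set by surgery on a $j$-sphere. Therefore $Y\times[-1,1]$ is obtained from $C\sqcup C$, relative to the boundary, by interior surgeries on spheres of dimension at most $n-3$.

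Now glue $M$ to the first boundary component throughout. The same surgeries turn
\[
X\sqcup C\qquad\text{into}\qquad M\cup_Y\big(Y\times[-1,1]\big)\cong M.
\]
The manifold $X\sqcup C$ has a psc metric with boundary value $h$. By Theorem~\ref{thm:GL}, so does $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
Choose a cap $C$ as in Lemma~\ref{lem:connected} and put $X=M\cup_YC$. By Theorem~\ref{thm:Wall}, $X$ is obtained from $M$ by attaching handles of index at least $3$. Hence $\pi_1(X)=\Gamma$, and the spin structure of $M$ extends over $X$. Properties (c) and (b) give
\[
\alpha^\Gamma(X)=\alpha^\Gamma(M,h)+\alpha^\Gamma(C,h)=0.
\]
So $X$ has a psc metric by the GLR conjecture for $\Gamma$, and Lemma~\ref{lem:remove} applies.
\end{proof}

\section{Proof of the existence theorem}

Assume the hypotheses of Theorem~\ref{thm:existence}. Since $\dim\beta M=n-\ell-1\ge5$, the GLR conjecture for $\Gamma_\beta$ provides a psc metric $g_\beta$ on $\beta M$. Fix any connection $\nabla$ on $P$. For large $\lambda$, Lemma~\ref{lem:cone} extends $h_\lambda$ to a psc metric of the required form on $N\setminus\beta M$, and $\alpha^\Gamma(M,h_\lambda)=\alpha^\Gamma_\cyl(M)=0$. If $h_\lambda$ has a cap, then Theorem~\ref{thm:extension} extends it to a psc metric on $M$ as well, and the two extensions together form an adapted psc metric on $M_\Sigma$.

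It therefore remains to find a cap for $(\p M,h_\lambda)$ when $\lambda$ is large.

\subsection{The case of a bounding link}
Assume $(i)$. We may discard the closed components of $\bar L$. Put $C=P\times_G\bar L$. This manifold is spin, because $\beta M$ and the vertical tangent bundle are spin.\footnote{This holds even if the action of $G$ is not required to lift to the spin structure of $\bar L$. Since $BG$ is simply connected, the Serre spectral sequence of $EG\times_G\bar L\to BG$ shows that the vertical bundle is orientable and that its class $w_2$ comes from $BG$. So $w_2(C)$ is pulled back from a class on $\beta M$. That class is zero, since $w_2(\p M)=0$ and the map $\p M\to\beta M$ is $2$-connected.} The composition $\pi_1(\p M)\to\pi_1(C)\to\Gamma_\beta$ is an isomorphism, so its first map is split injective. The metric $\lambda^2g_\beta\oplus_\nabla g_{\bar L}$ extends $h_\lambda$, is a product near the boundary, and is psc for large $\lambda$ by \eqref{eq:oneill}. Thus $C$ is a cap, and the theorem is proved in this case.\qed

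\subsection{The case of an even quaternionic projective space}
We recall how spin bordism is detected \cite{ABP}. An oriented real vector bundle $E$ has $KO$-Pontryagin classes $\pi^j(E)$, with $\pi^0(E)=1$. The series $\sum_j\pi^j(E)t^j$ is multiplicative under direct sums, and
\[
\operatorname{ch}\big(\pi^j(E)\otimes\mathbb C\big)=p_j(E)+\text{terms of higher degree}.
\]
For a closed spin $m$-manifold $W$ and $J=(j_1,\dots,j_q)$, let $\pi^J(W)\in KO_m$ be the value of $\pi^{j_1}(TW)\cdots\pi^{j_q}(TW)$ on the fundamental class. The theorem of Anderson, Brown and Peterson says that $W$ is a spin boundary if and only if all the $\pi^J(W)$ and all its Stiefel--Whitney numbers vanish.

\begin{Lemma}\label{lem:divisor}
A closed spin $8k$-manifold $L$ with an odd Pontryagin number $p_I[L]$ is not a zero-divisor in $\Omega^\spin_*$. This applies to $L=\HP^{2k}$.
\end{Lemma}

\begin{proof}
Suppose that $W^m\times L$ is a spin boundary. Since $p_j\equiv w_{2j}^2\pmod 2$, the class of $L$ in the unoriented bordism ring is non-zero. This ring is a polynomial ring over $\mathbb F_2$ \cite{Thom}, so $W$ is an unoriented boundary and its Stiefel--Whitney numbers vanish.

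For any $q$ at least the length of $I$, put
\[
\Phi(W)=\sum_{j_1,\dots,j_q\ge0}\pi^{J}(W)\,t_1^{j_1}\cdots t_q^{j_q}\ \in\ KO_m[[t_1,\dots,t_q]].
\]
Then $\Phi(W)\Phi(L)=\Phi(W\times L)=0$. Bott periodicity identifies $KO_{8k}$ with $\bZ$ and $KO_{m+8k}$ with $KO_m$, and turns the product into multiplication by integers. By the index theorem, $\Phi(L)$ has the odd coefficient
\[
\pi^I(L)=\big\langle\widehat A(L)\operatorname{ch}\big(\pi^I(TL)\otimes\mathbb C\big),[L]\big\rangle=p_I[L].
\]
So $\Phi(L)$ is non-zero in each of the integral domains $\bZ[[t_1,\dots,t_q]]$ and $\mathbb F_2[[t_1,\dots,t_q]]$. As $KO_m$ is $0$, $\bZ$ or $\bZ/2$, it follows that $\Phi(W)=0$. Hence all $\pi^J(W)$ vanish, and $W$ is a spin boundary.

Finally, if $y$ is the standard generator of $H^4(\HP^{2k};\bZ)$, then
\[
p(\HP^{2k})=(1+y)^{4k+2}(1+4y)^{-1}\equiv(1+y^2)^{2k+1}\pmod 2.
\]
Thus $p_2\equiv y^2$, and $p_2^k[\HP^{2k}]$ is odd.
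\end{proof}

Now assume $(ii)$. As $L$ is simply connected, the spin structure on $\p M=\beta M\times L$ is a product of spin structures on the factors. For the same reason, the restriction to $\p M$ of the classifying map $M\to B\Gamma$ factors up to homotopy through a map $\xi\colon\beta M\to B\Gamma$, and $\xi$ is an isomorphism on $\pi_1$ by hypothesis. The manifold $M$ shows that $[\beta M,\xi]\cdot[L]=0$ in $\Omega^\spin_*(B\Gamma)$. This module is free, so Lemma~\ref{lem:divisor} gives $[\beta M,\xi]=0$.

Choose a compact connected spin manifold $V$ with $\p V=\beta M$ over which $\xi$ extends, and put $C=V\times L$. The extension of $\xi$ splits the map $\pi_1(\p M)\to\pi_1(C)$. Extend $g_\beta$ to a metric $g_V$ on $V$, and extend $\nabla$ to a connection on the trivial bundle over $V$, both of product form near the boundary. Then $\lambda^2g_V\oplus_\nabla g_L$ extends $h_\lambda$ and is psc for large $\lambda$ by \eqref{eq:oneill}. Thus $C$ is a cap. This completes the proof of Theorem~\ref{thm:existence}.\qed

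\section{Further remarks and open problems}

The proof gives slightly more than was stated. The connection on $P$ may be prescribed, and so may the psc metric on $\beta M$, up to a large constant factor. The group $G$ need not be simply connected, an assumption made in the surgery and bordism theorems of \cite[Section 4]{BPR2}. In $(ii)$, the link can be replaced by any spin link of dimension divisible by $8$ which has an odd Pontryagin number, for example the Cayley plane, where $p_4=39$.

We leave two questions open.
\begin{itemize}
\item Is multiplication by $[\HP^{2k}]$ injective on $\Omega^\spin_*(B\Gamma)$ for every $\Gamma$? This is all that freeness was used for.
\item For which other links does $(\p M,h_\lambda)$ have a cap? For any such link the conclusion of Theorem~\ref{thm:existence} holds, by the same proof.
\end{itemize}

\end{document}
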